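# Model Checking Probabilistic Operator Precedence Automata by Time Reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pontiggia, Bartocci and Chiari showed that model checking probabilistic Operator Precedence Automata (pOPA) against LTL or the context-free logic POTLfχ is EXPTIME-complete in the qualitative case and in EXPSPACE in the quantitative case. They also gave a PSPACE bound for complete separated automata. We give a short, self-contained proof. The product of the model and a separated automaton becomes a Markov chain when time is reversed, and both algorithms can be read off its stationary distribution.

In the quantitative problem for automata, we make explicit an unambiguity hypothesis that the original proof uses tacitly. We show that the PSPACE bound without this hypothesis would imply P ≠ PSPACE.

## 1 Introduction

Recursive probabilistic programs are naturally modeled by probabilistic pushdown automata. Many of their requirements, such as pre/post-conditions, relate a call to its return and are therefore not regular. Pontiggia, Bartocci and Chiari [14] address them with pOPA, whose stack moves can be recovered from the trace, and with POTLfχ, a future fragment of Precedence Oriented Temporal Logic [6]. Their main theorem [14, Section 5.4] avoids determinization by using *separated* automata, in which different states accept disjoint languages. We reprove it as Theorem 5.9.

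*Our approach.* A complete separated automaton assigns one state to each suitable suffix of a trace, and this state determines the preceding one. Inside a bottom component of the model, we can therefore run the model backwards and let the automaton follow deterministically. This gives an ordinary finite Markov chain.

Now take a bottom component of the reversed chain that meets the acceptance condition, and play its stationary walk forwards. We obtain a trace with the correct distribution, together with a final run on it. By separation there is no other such run, so the stationary distribution gives the acceptance probabilities.

*Complexity.* We obtain all the bounds of [14] for POTLfχ and LTL, and the qualitative bound for automata, exactly as stated there.

The quantitative bound for automata needs a qualification. Constraints (3a)–(3c) of [14, Section 5.3] add up paths of a product automaton and equate the sum with a probability. This presupposes that the automaton cannot read a word in two ways between a push and its matching pop. The definition of separation in [14] does not ensure this, so we assume it explicitly, as *unambiguity*. We do not prove that clause in its literal wording. Proposition 5.10 shows that doing so would separate P from PSPACE.

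*Related Work.* Summarizing a probabilistic pushdown system by a finite chain goes back to Esparza, Kučera and Mayr [10] and to Etessami and Yannakakis [11]. Our component criterion and linear system are those of [14]. They descend from Courcoubetis and Yannakakis [8], Couvreur, Saheb and Sutre [9], and [11]. Flat automata with exactly one final run per word are due to Carton and Michel [4]. Baier et al. [2] handle flat unambiguous automata by spectral methods. Time reversal itself is a textbook construction.

Our translation of formulas is a tableau in the style of [17, 5] and uses the abstract successor of CaRet [1]. As in [3, 11, 14], our lower bound lets a formula check a guessed computation. Proposition 5.10 uses the short certificates for inequality that underlie the separations of Razborov [15] and of Göös, Kiefer and Yuan [12]. We know of no proof of the theorem other than [14], with which Table 1 compares ours.

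**Table 1.** The steps of the two proofs.

| Step | In [14] | Here |
|---|---|---|
| Support chain | three lemmas | one telescoping product |
| Qualitative analysis | auxiliary multigraph, lemmas on ancestor components | one reversed chain |
| Quantitative analysis | adaptations of uniqueness proofs from [8, 11] | the same chain and a triangle inequality |
| Formulas to automata | construction of [5], separation proof, degeneralization | a direct tableau |
| Hardness | traversal of alternating computation trees | comparison of consecutive tapes |

*Contribution.* We give (a) a time-reversal proof that covers both algorithms; (b) direct proofs of the translation and of the lower bound; and (c) a proof that unambiguity cannot be dropped without showing P ≠ PSPACE. Beyond textbook material, we use only Renegar's decision procedure for the reals [16] and Cook's theorem on auxiliary pushdown machines [7]. Both are stated where they are needed.

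*Organization.* Sections 2–4 present the automata, the models and the logic. Section 5 proves the model checking results, and Section 6 concludes. The appendix contains the tableau and the two reductions.

## 2 Background

We write SCC for a strongly connected component and BSCC for a bottom one. Our Markov chains have finitely many states but may have countably many parallel edges. We use the following standard facts.

- A chain almost surely enters a BSCC, and its stationary distributions vanish outside the BSCCs.
- An irreducible chain has exactly one invariant vector of total mass 1. This vector is positive, and almost surely the chain takes each edge infinitely often.
- The time reversal of a stationary irreducible chain is again such a chain.

### 2.1 Operator Precedence Languages

An *operator precedence alphabet* is a finite set $\Sigma$ with exactly one of the relations $b\lessdot a$, $b\doteq a$, $b\gtrdot a$ for each $b\in\Sigma\cup\{\#\}$ and $a\in\Sigma$. We always have $\#\lessdot a$.

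**Definition 2.1** ([13]). An *Operator Precedence Büchi Automaton* (ωOPBA) $\mathcal B$ has a finite state set $Q$, initial states $I$, acceptance sets $F_1,\dots,F_k$ with $k\ge1$, and relations $\Delta_{\rm push},\Delta_{\rm shift}\subseteq Q\times\Sigma\times Q$ and $\Delta_{\rm pop}\subseteq Q^3$. A stack symbol $[b,r]\in\Sigma\times Q$ has *label* $b$, and the bottom symbol has label $\#$.

In state $q$, with top label $b$ and next input letter $a$, the automaton moves to a state $q'$ as follows.

- **Push**, if $b\lessdot a$: it reads $a$ and pushes $[a,q]$, where $(q,a,q')\in\Delta_{\rm push}$.
- **Shift**, if $b\doteq a$: it reads $a$ and relabels the top symbol with $a$, where $(q,a,q')\in\Delta_{\rm shift}$.
- **Pop**, if $b\gtrdot a$: it removes the top symbol $[b,r]$ without reading, where $(q,r,q')\in\Delta_{\rm pop}$.

A run is *final* if it visits every $F_l$ infinitely often. Let $L(q,b)$ be the set of infinite words with a final run that starts in $q$, with a top symbol labeled $b$, and never pops that symbol. The accepted language is $L_{\mathcal B}=\bigcup_{q\in I}L(q,\#)$. The automata of [14] are those with $k=1$.

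### 2.2 Supports and Segments

The kind of each move depends only on the word and the initial top label. We number the configurations of a run by *times* $n=0,1,\dots$.

Suppose the move at time $n$ pushes a symbol that is later popped. Then $m(n)$ denotes the time just after that pop, and the moves from $n$ to $m(n)$ form a *closed support*. In all other cases $m(n)$ is undefined.

A time is *pending* if the symbol then on top is never popped. We consider runs in which time 0 is pending. Two facts are immediate.

- **(S1)** No time strictly between $n$ and $m(n)$ is pending, and $n$ is pending iff $m(n)$ is.
- **(S2)** From each pending time, one shift, one push or one closed support leads to the next pending time.

We call these three kinds of pieces *segments*. The pending times cut a run into infinitely many segments. Conversely, the pending times of an infinite concatenation of segments are exactly its cut points.

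## 3 Probabilistic Operator Precedence Automata

**Definition 3.1** ([14]). A *pOPA* $\mathcal A$ has a finite state set $U$, an initial state $u_0$, a labeling $\Lambda:U\to\Sigma$, and rational distributions $\delta_{\rm push}(u)$, $\delta_{\rm shift}(u)$, $\delta_{\rm pop}(u,r)$ on $U$, for $u,r\in U$. It moves as in Definition 2.1, using $\Lambda(u)$ as the next letter and drawing the next state from the relevant distribution. Whenever $\delta_{\rm pop}(u,r)(u')>0$, we require that $b\gtrdot\Lambda(u)$ imply $b\gtrdot\Lambda(u')$ for all $b\in\Sigma$.

The *trace* of a run lists the labels of the states that push or shift. We write $\Pr(L)$ for the probability that the run from $u_0$ and the empty stack has its trace in $L$.

**Lemma 3.2.** *A run of $\mathcal A$ and a run of an ωOPBA on its trace, started with the same top label, make the same kinds of moves.*

*Proof.* By induction, the two stacks carry the same labels. At a push or shift, $\Lambda(u)$ is the next letter of the trace. At a pop with top label $b$, the relation $b\gtrdot\Lambda(u)$ persists through consecutive pops, up to the state that supplies the next letter. ∎

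*Termination Probabilities.* Let $e(u,u')$ be the total probability of the closed supports from $u$ to $u'$. Let $h(u,b,u')$ be the total probability of the paths that start in $u$ with top label $b$ and end in $u'$ just before that top symbol is popped. These numbers form the least solution in $[0,\infty]$ of

$$
\begin{aligned}
e(u,u')&=\sum_{r,r'}\delta_{\rm push}(u)(r)\;h(r,\Lambda(u),r')\;\delta_{\rm pop}(r',u)(u'),\\
h(u,b,u')&=\begin{cases}
[u=u'] & \text{if } b\gtrdot\Lambda(u),\\
\sum_r\delta_{\rm shift}(u)(r)\,h(r,\Lambda(u),u') & \text{if } b\doteq\Lambda(u),\\
\sum_r e(u,r)\,h(r,b,u') & \text{if } b\lessdot\Lambda(u),
\end{cases}
\end{aligned}\tag{1}
$$

where $[\cdot]$ is 1 or 0 according to the truth of the condition. Indeed, every path decomposes in exactly one way according to (1), and the $n$-th iterate from 0 sums the paths whose decomposition has depth at most $n$. This argument applies to arbitrary nonnegative weights. Iterating (1) over the Booleans finds the positive unknowns in polynomial time.

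### 3.1 The Support Chain

A *semi-configuration* is a pair $c=(u,b)$ of a state and a top label. The initial one is $c_{\rm in}=(u_0,\#)$. The probability of never popping the top symbol from $c$ is
$$y(c)=1-\sum_{u'}h(u,b,u').$$
We write $s:c\to c'$ for a segment of $\mathcal A$ from $c$ to $c'$ whose probability $p(s)$ is positive.

The states of the *support chain* are the semi-configurations with $y(c)>0$ that are reachable from $c_{\rm in}$ by segments. Each segment $s:c\to c'$ between them is a separate edge, of probability
$$P(s)=p(s)\,y(c')/y(c).$$

**Lemma 3.3.** *This is a Markov chain. The segments of a random run of $\mathcal A$ are distributed as its path from $c_{\rm in}$.*

*Proof.* Let $s_1\cdots s_n$ lead from $c$ to $c'$. A run from $c$ keeps its top symbol forever and has these first segments iff it begins with $s_1\cdots s_n$ and the time so reached is pending. This event has probability $p(s_1)\cdots p(s_n)\,y(c')$.

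Summing over $s_1$ for $n=1$ gives $y(c)$, so the edge probabilities at $c$ add up to 1. Since $y(c_{\rm in})=1$, for $c=c_{\rm in}$ the same expression equals the telescoping product $P(s_1)\cdots P(s_n)$. ∎

## 4 Precedence Oriented Temporal Logic

Letters are now sets of atomic propositions. We number the positions of a word from 1 and give $\#$ position 0. At time $n$ of a run from the empty stack, let $i_n$ be the position that labels the top symbol, and let $j_n$ be the next position to be read. We call $(i_n,j_n)$ an *arc*.

After a push or shift, the arc has the form $(i,i+1)$. The arcs that occur after pops form the *chain relation* $\chi$. This is the operational form of its definition by chain contexts [13, 6].

An arc is a $\mathsf d$-arc if its letters are related by $\lessdot$ or $\doteq$, that is, if the move at time $n$ is a push or shift. It is a $\mathsf u$-arc if they are related by $\doteq$ or $\gtrdot$, that is, if the move is a shift or pop.

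POTLfχ has atomic propositions, Boolean connectives, and the following operators for $t\in\{\mathsf d,\mathsf u\}$. At position $i$:

- $\bigcirc^t\varphi$ holds if $(i,i+1)$ is a $t$-arc and $\varphi$ holds at $i+1$.
- $\chi_F^t\varphi$ holds if some $t$-arc $(i,j)\in\chi$ has $\varphi$ at $j$.
- $\varphi\,\mathcal U^t_\chi\,\psi$ holds if some path of $t$-arcs from $i$, possibly of length 0, has $\psi$ at its last position and $\varphi$ at all the others.

LTL has the usual $\bigcirc$ and $\mathcal U$ instead. The language $L_\varphi$ consists of the words that satisfy $\varphi$ at position 1.

**Remark 4.1.** In [14], an until from $i$ to $j$ must use the *summary path*, which always takes the longest $t$-arc that does not pass $j$. The two definitions agree because arcs do not cross. When $(i,j')$ is the current arc, all positions strictly between have left the stack, so their arcs end at or before $j'$. Hence every path of $t$-arcs from $i$ to $j$ contains the summary path.

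## 5 Model Checking pOPA against POTLfχ

Given $\mathcal A$, a specification with language $L$, and a rational $\varrho\in[0,1]$, we must decide whether $\Pr(L)\ge\varrho$. The problem is *qualitative* if $\varrho=1$ and *quantitative* otherwise. We handle real numbers through the following result.

**Renegar's theorem** ([16]). *For a fixed number of quantifier blocks, the truth of prenex sentences over $(\mathbb R,+,\cdot,\le)$ with rational constants is decidable in PSPACE.*

### 5.1 Separated ωOPBA

**Definition 5.1.** An ωOPBA is

- *complete* if every infinite word lies in some $L(q,\#)$;
- *separated* if $L(q,b)\cap L(q',b)=\emptyset$ for all $b$ and all $q\ne q'$;
- *unambiguous* if no word has two final runs from the same state and the empty stack.

The first two notions are those of [14]. Separation fixes the states of a final run at the pending times. Unambiguity also fixes them inside closed supports, and we use it only in Lemma 5.7.

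**Theorem 5.2.** *For a POTLfχ or LTL formula $\varphi$, a complete, separated and unambiguous ωOPBA accepting $L_\varphi$ can be built in time polynomial in $|\Sigma|\,2^{|\varphi|}$.*

The proof is in Appendix A.1.

### 5.2 Qualitative Model Checking

Fix a pOPA $\mathcal A$ and a complete separated ωOPBA $\mathcal B$ over the same alphabet.

#### 5.2.1 Algorithm

*Building graph $G$.* For each edge $s:c\to c'$ of the support chain, draw an edge $(c,q)\xrightarrow{s}(c',q')$ if $\mathcal B$ can go from $q$ to $q'$ by making the moves of $s$ and reading its letters. The edge has *color* $l$ if some such path of $\mathcal B$ visits $F_l$. An infinite path is *final* if every color occurs on it infinitely often.

Let $G$ be this graph, restricted to the nodes that start a final path. We say that the node $(c,q)$ lies *over* $c$, and that a path of $G$ *lifts* the sequence of its labels.

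By Lemma 3.2, the final lifts of $s_1s_2\cdots$ are the final runs of $\mathcal B$ on its trace, observed at the pending times. To turn a final lift into a final run, choose the paths of $\mathcal B$ so as to serve the colors in turn.

**Lemma 5.3.**

(a) *Every infinite path of the support chain has exactly one final lift.*

(b) *For every edge $s:c\to c'$ and every node $v'$ of $G$ over $c'$, exactly one node $v$ of $G$ satisfies $v\xrightarrow{s}v'$.*

*Proof.* (a) Add a prefix so that the path starts at $c_{\rm in}$. Completeness gives a final lift, from which we remove the prefix. Suppose two final lifts differ at some step, in nodes $(c,q)$ and $(c,q')$ with $c=(u,b)$. Then the remaining trace lies in $L(q,b)\cap L(q',b)$, contradicting separation.

(b) Take a path $\gamma$ whose final lift starts at $v'$. By (a), the second node of the final lift of $s\gamma$ is $v'$, so $v$ exists. Every edge $v\xrightarrow{s}v'$ starts a final lift of $s\gamma$, so $v$ is unique. ∎

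For $v=(c,q)$, let $z(v)$ be the probability that the final lift of a random path from $c$ starts at $v$. This event is ω-regular, hence measurable, because segments induce only finitely many different sets of colored edges. We put $z=0$ outside $G$. Lemma 3.3 gives
$$\Pr(L_{\mathcal B})=\sum_{q\in I}z(c_{\rm in},q).\tag{2}$$

*Analyzing graph $G$.* For a BSCC $K$ of the support chain, let $G_K$ be the part of $G$ over $K$. An SCC of $G_K$ is *good* if its internal edges carry every color and no edge of $G_K$ enters it from outside.

**Theorem 5.4.** *Each $G_K$ has exactly one good SCC $D_K$, which consists of the nodes of $G_K$ where $z>0$. An arbitrary node $v$ of $G$ has $z(v)>0$ iff it can reach a good SCC.*

This yields the following algorithm.

1. Find the semi-configurations with $y(u,b)>0$. This holds iff (1) has a nonnegative real solution with $\sum_{u'}h(u,b,u')<1$, which Renegar's theorem decides.
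2. Find the endpoints of the edges of the support chain, and the endpoints and colors of the edges of $G$.
3. Answer that $\Pr(L_{\mathcal B})=1$ iff no node $(c_{\rm in},q)$ with $q\notin I$ reaches a good SCC.

For step 2, form the weighted product $\hat{\mathcal A}$, with states $(u,q)$ labeled $\Lambda(u)$. A transition has the probability of its $\mathcal A$-component as its weight if $\mathcal B$ allows its $\mathcal B$-component, and weight 0 otherwise.

Boolean iteration of (1), for $\mathcal A$ and for $\hat{\mathcal A}$, finds the endpoints of the closed supports. Adding a flag "has visited $F_l$" to the unknowns finds color $l$. The nodes that start a final path are those that reach an SCC carrying every color.

Step 1 uses space polynomial in $|\mathcal A|$. Steps 2 and 3 take time polynomial in $|\mathcal A|+|\mathcal B|$.

#### 5.2.2 Correctness Proof

Let $W(v,v')$ be the sum of $P(s)$ over the edges $v\xrightarrow{s}v'$ of $G$. Lemma 5.3 and the Markov property give
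$$z=Wz,\qquad \sum_q z(c,q)=1\ \text{ for all }c.\tag{3}$$

*Proof of Theorem 5.4.* Fix $K$, and let $\mu$ be its stationary distribution. Define a Markov chain $R$ on the nodes of $G_K$ as follows. At $v'=(c',q')$, choose an edge $s:c\to c'$ of $K$ with probability $\mu(c)P(s)/\mu(c')$. Then move to the node $v=(c,q)$ given by Lemma 5.3(b). The probabilities add up to 1 because $\mu$ is stationary, and
$$R(v',v)=\mu(c)\,W(v,v')/\mu(c').$$

The graph of $R$ is $G_K$ reversed. Its BSCCs are therefore the SCCs of $G_K$ that no edge enters from outside. Writing $\mu x$ for the vector $(c,q)\mapsto\mu(c)x(c,q)$, the formula for $R$ shows that
$$x=Wx\text{ on }G_K\iff \mu x\text{ is invariant under }R.\tag{4}$$

*Existence.* By (3) and (4), $\mu z$ is a stationary distribution of $R$. So every node of $G_K$ with $z>0$ lies in a BSCC of $R$. By the Markov property, the final lift of almost every path in $K$ visits only such nodes. It cannot pass from one BSCC of $R$ to another, since no edge of $G_K$ enters them. It thus stays in one of them, which must carry every color and is good.

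*Uniqueness.* Let $D$ be any good SCC of $G_K$, and let $\nu$ be the stationary distribution of $R$ on $D$. The first component of $R$ moves as the time reversal of $K$, so $\sum_q\nu(c,q)=\mu(c)$.

Reverse the stationary chain $(R,\nu)$. The result is an irreducible chain that walks forwards along the edges of $D$. It begins with a given path $v_0\xrightarrow{s_1}\cdots\xrightarrow{s_n}v_n$ over $c_0,\dots,c_n$ with probability
$$\nu(v_n)\prod_{i=1}^n\frac{\mu(c_{i-1})P(s_i)}{\mu(c_i)}=\frac{\nu(v_n)}{\mu(c_n)}\;\mu(c_0)\prod_{i=1}^nP(s_i).$$

Fix a path $s_1\cdots s_n$ in $K$. Each $v_n\in D$ over $c_n$ ends exactly one lift of it, and this lift lies in $D$. Summing over $v_n$ gives $\mu(c_0)\prod_iP(s_i)$. The labels of the walk are thus distributed as the support chain started from $\mu$.

Almost surely the walk sees every color infinitely often. By Lemma 5.3(a), it is then *the* final lift of its labels. Its first node therefore has distribution $\mu z$, so $\mu z=\nu$. Hence $D$ is the set of nodes of $G_K$ where $z>0$, and there is only one good SCC.

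*Reachability.* If $v$ reaches some $D_K$, then $z(v)>0$ by (3). Conversely, a random path almost surely enters some $K$. From then on its final lift almost surely lies where $z>0$, that is, in $D_K$. So $z(v)>0$ implies that $v$ reaches some $D_K$. ∎

**Example 5.5.** In the running example of [14], one BSCC is a single state with three kinds of segments, of probabilities $\frac16,\frac16,\frac23$. Read backwards, the first kind sends each of the states $q_0,q_1,q_3$ to $q_1$, and the second sends each to $q_0$. The third fixes $q_3$ and sends $q_0,q_1$ to $q_0$. Hence $q_3$ is transient in $R$, and the stationary masses of $q_0,q_1$ are $\frac56,\frac16$. These are the probabilities found in [14].

### 5.3 Quantitative Model Checking

**Lemma 5.6.** *The vector $z$ is the only real vector $x$ on the nodes of $G$ such that*
$$x=Wx,\qquad \sum_qx(c,q)=1\ \text{ for all }c,\qquad x=0\ \text{ on every }G_K\setminus D_K.\tag{5}$$

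*Proof.* By (3) and Theorem 5.4, $z$ is a solution. Let $x$ be any solution. By (4), $\mu x$ is an invariant vector of mass 1 of the irreducible chain $R$ on $D_K$. So $x=z$ on every $G_K$.

Put $d(c)=\sum_q|x(c,q)-z(c,q)|$. The triangle inequality and Lemma 5.3(b) give
$$d(c)\le\sum_{s:c\to c'}P(s)\,d(c').$$
Thus $d(c)$ is at most the expected value of $d$ after $n$ steps of the support chain. This tends to 0, because $d$ vanishes on the BSCCs. ∎

**Lemma 5.7.** *If $\mathcal B$ is also unambiguous, then $\Pr(L_{\mathcal B})\ge\varrho$ is decidable in polynomial space.*

*Proof.* Each edge $v\xrightarrow{s}v'$ of $G$ extends forwards to a final path. By Lemma 5.3(b), it also extends backwards to a node over $c_{\rm in}$. By unambiguity, exactly one path of $\mathcal B$ realizes the edge, so $\hat{\mathcal A}$ counts it exactly once.

Let $v=(c,q)$ and $v'=(c',q')$, with $c=(u,b)$ and $c'=(u',b')$. Put $g=(u,q)$, $g'=(u',q')$ and $a=\Lambda(u)$. Marking the quantities of $\hat{\mathcal A}$ by hats, we get
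$$
W(v,v')=\frac{y(c')}{y(c)}\cdot\begin{cases}
[b'=a]\,\hat\delta_{\rm shift}(g)(g') & \text{if } b\doteq a,\\
[b'=a]\,\hat\delta_{\rm push}(g)(g')+[b'=b]\,\hat e(g,g') & \text{if } b\lessdot a.
\end{cases}\tag{6}
$$

The values $\hat e(g,g')$ needed in (6) are probabilities, but other unknowns of system (1) for $\hat{\mathcal A}$ may be infinite. Replace the unknowns of value 0 by 0, and delete the vanishing monomials. Then keep only the needed unknowns and those on which they depend, directly or indirectly. All of these are finite, because a product of positive factors is finite only if each factor is.

Let $\Phi(\mathbf h)$ say that $\mathbf h$ is a nonnegative solution of this system together with system (1) for $\mathcal A$. By (2) and Lemma 5.6, $\Pr(L_{\mathcal B})\ge\varrho$ holds iff
$$\exists\mathbf h,x\ \forall\mathbf h':\quad\Phi(\mathbf h)\ \wedge\ \big(\Phi(\mathbf h')\Rightarrow\mathbf h\le\mathbf h'\big)\ \wedge\ (5)\ \wedge\ \sum_{q\in I}x(c_{\rm in},q)\ge\varrho.$$
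Here $W$ is expressed through (6), denominators are cleared, and $x=0$ outside $G$. The sentence has polynomial size, and Section 5.2.1 lets us build it in polynomial space. Renegar's theorem decides it. ∎

### 5.4 Complexity

**Lemma 5.8.** *Qualitative model checking of pOPA is EXPTIME-hard, both for LTL and for POTLfχ.*

The proof is in Appendix A.2. We can now collect the results.

**Theorem 5.9.** *Let $\mathcal A$ be a pOPA and let $\varrho\in[0,1]$ be rational.*

1. *For a complete separated ωOPBA $\mathcal B$, assumed unambiguous if $\varrho<1$, deciding $\Pr(L_{\mathcal B})\ge\varrho$ is in PSPACE.*
2. *For a POTLfχ formula $\varphi$, and likewise for an LTL formula, deciding $\Pr(L_\varphi)\ge\varrho$ is EXPTIME-complete if $\varrho=1$ and in EXPSPACE if $\varrho<1$.*

*Proof.* Item 1 follows from Section 5.2 and Lemma 5.7.

For item 2, restrict $\Sigma$ to the labels of $\mathcal A$ and build $\mathcal B$ by Theorem 5.2. Step 1 of the qualitative algorithm does not involve $\mathcal B$, so it takes time $2^{\mathrm{poly}(|\mathcal A|)}$. The other steps are polynomial in $|\mathcal A|+|\mathcal B|$. This gives the EXPTIME bound, which Lemma 5.8 matches. Lemma 5.7 gives the EXPSPACE bound. ∎

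The next result, proved in Appendix A.3, explains the hypothesis in item 1. Theorem 5.9 does not depend on it.

**Proposition 5.10.** *Every language in $\mathrm{DTIME}(2^{(\log n)^{3/2}})$ reduces in polynomial time to deciding $\Pr(L_{\mathcal B})\ge\frac12$ for complete separated, possibly ambiguous, ωOPBA with one acceptance set. By the time hierarchy theorem, a PSPACE bound for this problem would imply P ≠ PSPACE.*

## 6 Conclusion

Separation is determinism in reversed time. Once the model is reversed too, the component criterion and the uniqueness of the linear system both follow from basic facts about stationary distributions. The stack matters only for cutting runs into segments and computing their weights. We leave open the exact complexity of the quantitative problem for ambiguous separated automata, and whether the argument extends to the past operators of full POTL.

## A Appendix: Omitted Proofs

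### A.1 From Formulas to Separated ωOPBA

*Proof of Theorem 5.2.* Fix a word and an initial top label for which time 0 is pending. We describe the truth values of the subformulas by local rules, and then build an automaton whose only final run lists these values.

*Signals.* A *signal* is a Boolean function of time, taken to be false at undefined times. Let $\mathsf d(n)$ say that the move at time $n$ is a push or shift, and let $\mathsf u(n)$ say that it is a shift or pop.

Each subformula $\theta$ gets a signal, meant to be its truth value at position $j_n$. Boolean connectives are evaluated pointwise. For every other $\theta$, the rule at a pop is $\theta(n)=\theta(n+1)$. At a push or shift the rule is:

| $\theta$ | $\theta(n)$ |
|---|---|
| proposition $\mathrm a$ | the letter read contains $\mathrm a$ |
| $\bigcirc\psi$ | $\psi(n+1)$ |
| $\bigcirc^t\psi$ | $t(n+1)\wedge\psi(n+1)$ |
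| $\chi_F^t\psi$ | $E^t_\psi(m(n+1))$ |
| $\psi_1\,\mathcal U\,\psi_2$ | $\psi_2(n)\vee(\psi_1(n)\wedge\theta(n+1))$ |
| $\psi_1\,\mathcal U^t_\chi\,\psi_2$ | $\psi_2(n)\vee(\psi_1(n)\wedge E^t_\theta(n+1))$ |

The auxiliary signals obey, at all times,
$$E^t_\psi(n)=(t(n)\wedge\psi(n))\vee E^t_\psi(m(n)).$$

Group the signals into *blocks*, ordered from inner to outer subformulas. Each signal forms its own block, except that $\theta=\psi_1\,\mathcal U^t_\chi\,\psi_2$ and $E^t_\theta$ share one.

Each disjunct of a rule refers to its own block at most once, and positively. Given the earlier blocks, a block therefore has a least solution, which we mark by a star. A value $V^*(n)$ is true iff it has a *witness*: a finite chain of such references, with true side conditions, that ends in a true disjunct without one.

From the empty stack, the least solutions are the intended truth values. A position $i$ read at time $n$ is on top exactly at the times $n+1,\ m(n+1),\ m(m(n+1)),\dots$. These times list the arcs leaving $i$, first $(i,i+1)$ and then those in $\chi$. So $E^t_\psi(n+1)$ says that some $t$-arc leads from $i$ to $\psi$, and $E^t_\psi(m(n+1))$ says the same of the arcs in $\chi$. The witnesses of an until are exactly the paths in its semantics.

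*Recognizing the least solution.* Give each signal $V$ a copy $V'$. It obeys the same rule with the signals of its own block primed, except that a reference to that block at a later pending time counts as false.

By (S1), no reference within a block passes over a pending time. The only such reference that does not advance time goes from $E^t_\theta$ to $\theta$. Given the earlier blocks, backward induction therefore shows two things.

- The values of a block at a pending time determine its values at all earlier times.
- The primed rules have exactly one solution. In it, $V'(n)$ says that $V^*(n)$ has a witness that meets no pending time after $n$.

For a solution of a block, call a pending time *settled* if $V=V'$ at that time for every $V$ in the block.

**Claim.** *A solution of a block is the least one iff infinitely many times are settled.*

Every solution satisfies $V'\le V^*\le V$, so it agrees with the least one at settled times. If there are infinitely many of these, the two solutions agree everywhere.

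Conversely, take the least solution and a pending time $n_0$. We find a settled time $n\ge n_0$. For a block with one signal $V$, either $V(n_0)$ is false and $n_0$ is settled, or the last pending time on a witness of $V(n_0)$ is settled.

For a block $\{\theta,E\}$ with $E=E^t_\theta$, the same argument applies to $\theta$ if $E$ is false at all pending times from $n_0$ on. Otherwise take a witness of $E$ at such a time, and let $n$ be the last pending time on it. The witness does not continue to $m(n)$, which would be pending. So it passes through $\theta(n)$, and $\theta'(n)$ holds. Moreover, $t(n)$ holds:

- For $t=\mathsf d$, no pop occurs at a pending time.
- For $t=\mathsf u$, a witness at $E$ at a pending time either jumps by $m$ or, at a shift, goes to $\theta$ and then stops or goes on to $E$ at the next time. It therefore enters time $n$ through $E(n)$, which refers to $\theta(n)$ only if $t(n)$ holds.

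Hence $E'(n)$ holds too, and $n$ is settled. This proves the claim.

*The automaton.* A state records the next move (its kind, and its letter if it reads one) and a bit $\pi$. For each signal $V$, primed or not, it also records two bits, meant to be $V(n)$ and $V(m(n))$. A transition makes the recorded move and checks the following.

1. The bit $\pi$ is false before a pop, is preserved by a shift, and does not change from false to true at a push. The target of a pop has the same $\pi$ as the state in the popped symbol.
2. The bits for $V(m(n))$ are false unless the move is a push into a state with $\pi$ false. At a pop, these bits of the state in the popped symbol equal the current bits $V$ of the target.
3. All rules hold, with $\pi$ read as "pending" and $m(n)$ treated as pending iff $n$ is. This involves only the source and target states.

Each block has one acceptance set: the states where $\pi$ holds and $V=V'$ throughout the block. The initial states are those where $\varphi$ holds. There are $|\Sigma|\,2^{O(|\varphi|)}$ states.

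Consider a final run. By check 1, $\pi$ is constant over the times at which a given stack symbol is on top, so it is false whenever that symbol is eventually popped. If $\pi$ were false at a pending time, it would be false at all later pending times, and the run would not be final. So $\pi$ marks exactly the pending times.

Check 2 then makes the bits for $V(m(n))$ correct. By check 3, the claim, and induction over the blocks, every signal takes its least value. Conversely, these values pass all checks and form a final run, again by the claim.

There is thus exactly one final run for each word and top label with time 0 pending. The automaton is complete, separated and unambiguous, and it accepts $L_\varphi$. ∎

### A.2 Hardness of Model Checking

An *auxiliary pushdown machine* is a nondeterministic Turing machine with a read-only input, a work tape, and a pushdown store whose space is not counted.

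**Cook's theorem** ([7]). *For $N(n)\ge\log n$, every language in $\mathrm{DTIME}(2^{O(N(n))})$ is accepted by such a machine with $O(N(n))$ work cells.*

By routine normalization, the work tape is binary and initially zero. Also, each move either pushes a specified symbol or pops a specified symbol, blocking if that symbol is not on top.

*Proof of Lemma 5.8.* By padding, $\mathrm{DTIME}(2^{O(n)})$ contains an EXPTIME-complete language. Take a machine for it, an input, and the resulting number $N$ of work cells.

As in [14], each letter contains one of $\mathbf{call}$, $\mathbf{ret}$, $\mathbf{stm}$, which determines its precedence relations. Both $\mathbf{call}$ and $\mathbf{stm}$ are $\lessdot\mathbf{call}$, $\doteq\mathbf{stm}$ and $\doteq\mathbf{ret}$, while $\mathbf{ret}$ is $\gtrdot$ every letter. The condition on pops in Definition 3.1 then holds automatically.

The pOPA stores the control state and the head positions, and uses its stack as the pushdown store. It does not store the work tape. It prints $\mathbf{call}$ and then repeats the following.

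1. With probability $\frac12$, stop. Otherwise choose a random move that fits the control state and input symbol and stays within the $N$ cells. Stop if there is none.
2. Print a *row* of $N$ letters $\mathbf{stm}$, one per cell, each carrying propositions $\mathrm{old}_\alpha$ and $\mathrm{new}_\beta$. At the scanned cell, $\alpha$ and $\beta$ are the bits that the move reads and writes. Elsewhere $\alpha=\beta$ is random. For the first row, only choices with $\alpha=0$ are allowed.
3. If the move pushes, print $\mathbf{call}$ from a state that records the pushed symbol. If it pops, print $\mathbf{ret}$, check the symbol at the ensuing pop, and stop if the check fails.
4. If the machine accepts, print $\mathbf{stm}$ with the proposition $\mathrm{acc}$ and stop.

To stop means to print $\mathbf{ret}$ until the first pushed symbol has been popped, and then to print $\mathbf{stm}$ forever. This pOPA has polynomial size.

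Call a trace *honest* if the new bits of each row equal the old bits of the next row. The machine accepts iff some honest trace contains $\mathrm{acc}$, and each such trace has positive probability. Write $\Diamond\theta$ for $\top\,\mathcal U\,\theta$. Then the machine rejects iff the LTL formula
$$\neg\Diamond\,\mathrm{acc}\ \vee\ \Diamond\bigvee_{\beta\in\{0,1\}}\big(\mathrm{new}_\beta\wedge\bigcirc^{N+1}\mathrm{old}_{1-\beta}\big)$$
holds almost surely. Since EXPTIME is closed under complement, this proves hardness for LTL.

For POTLfχ we make two replacements. First, replace $\Diamond\theta$ by $\top\,\mathcal U^{\mathsf d}_\chi\,\theta$. Until the first pushed symbol is popped, each position $j>1$ is read with an earlier position $i\ge1$ on top, and $(i,j)$ is a $\mathsf d$-arc. So $\mathsf d$-paths from position 1 reach all rows and every $\mathrm{acc}$.

Second, among the $N+1$ steps from a cell to the same cell in the next row, only the step after a $\mathbf{ret}$ can fail to be a $\mathsf d$-arc. We may therefore replace $\bigcirc^{N+1}\theta$ by
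$$\bigvee_{i=0}^{N}\ \bigvee_{t\in\{\mathsf d,\mathsf u\}}(\bigcirc^{\mathsf d})^i\,\bigcirc^t\,(\bigcirc^{\mathsf d})^{N-i}\,\theta.$$
The resulting formula has size $O(N^2)$ and is equivalent to the original on all traces of the pOPA. ∎

### A.3 Separated ωOPBA with Ambiguous Supports

*Proof of Proposition 5.10.* By Cook's theorem, take a machine for the complement of the given language. On inputs of length $n$, divide its work tape into $\kappa=O(\sqrt{\log n})$ *fields* of $\ell=\lceil\log n\rceil$ cells each.

Use the pOPA of Appendix A.2 with two additions. After the first $\mathbf{call}$, it prints a $\mathbf{stm}$ letter showing a fair coin. In every row but the first, it marks each field with a star, independently and with probability $\frac12$. It stops almost surely, so almost every run begins with a closed support. Let $f$ be the finite word read by this support.

A finite word *passes* if it meets two conditions.

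- It has the shape of an accepting simulation: $\mathbf{call}$, the coin, rows each followed by $\mathbf{call}$ or $\mathbf{ret}$ (the first without stars), $\mathrm{acc}$, and a sequence of $\mathbf{ret}$s.
- In every starred field, the old bits differ somewhere from the new bits of that field in the preceding row.

Let $T$ consist of the words that pass and have an odd number of stars, and the words that do not pass and show heads.

*The probability of $T$.* Let $\varepsilon$ be the expectation of $(-1)^{\#\text{stars}}\,[f\text{ passes}]$. The coin is independent of passing, so
$$\Pr(f\in T)=\Pr(\text{pass, odd})+\tfrac12\big(1-\Pr(\text{pass})\big)=\tfrac12-\tfrac{\varepsilon}{2}.$$

Condition on the trace with its stars erased. If it lacks $\mathrm{acc}$, it contributes 0 to $\varepsilon$. Otherwise the conditional expectation is a product over the fields outside the first row. A field that agrees with the preceding row contributes $\frac12$, and any other field contributes $\frac12-\frac12=0$. Thus $\varepsilon>0$ if an honest accepting trace exists, and $\varepsilon=0$ otherwise. Hence $\Pr(f\in T)\ge\frac12$ iff the machine rejects.

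*Finite automata for $T$ and its complement $\bar T$.* Shape, parity and coin can be checked deterministically with polynomially many states. To verify that some starred field agrees with the preceding row, guess the field and remember its $\ell$ bits. To verify that all starred fields differ, remember one guessed cell and its new bit for each field of the preceding row. This memory has $(2\ell)^{O(\kappa)}=n^{o(1)}$ possible values. So $T$ and $\bar T$ both have nondeterministic finite automata (NFAs) constructible in polynomial time.

*The ωOPBA.* Its *inner* states are those of the two NFAs. Three *outer* states $q_T,q_{\bar T},q_o$ form the acceptance set, and $I=\{q_T\}$. The transitions are exactly the following.

- From $q_T$ or $q_{\bar T}$, a push starts the corresponding NFA on the letter read.
- Inner states follow their NFA at pushes and shifts. Popping a symbol that holds an inner state leaves them unchanged.
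- A symbol holding $q_T$ or $q_{\bar T}$ can be popped from an accepting state of the corresponding NFA, into any outer state.
- From $q_o$, any push or shift leads to any outer state.

An inner state $q$ cannot reach an outer one without popping the initial top symbol, so $L(q,b)=\emptyset$. Among the words that never pop that symbol, the first segment determines the outer state that has a final run. It is $q_T$ for a closed support reading a word of $T$, it is $q_{\bar T}$ for any other closed support, and it is $q_o$ for a single move.

The automaton $\mathcal B$ is therefore complete and separated, and $\Pr(L_{\mathcal B})=\Pr(f\in T)$. ∎
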